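# Deciding Process Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the complexity of the process logic PL of Harel, Kozen and Parikh, which combines the program modalities of PDL with an until operator, **suf**, on paths. PL has been known to be decidable since 1980, but only by non-elementary procedures.

Our main result is that satisfiability for PL is TOWER-complete, and that each alternation between **suf** and the program modalities costs exactly two exponentials. For every $d\ge1$, the formulas of alternation depth at most $d$ have a $(2d+2)$-EXPTIME-complete satisfiability problem. We also show that no truth-preserving translation of PL into PDL is elementary.

## 1. Introduction

We study the process logic PL of Harel, Kozen and Parikh [1982], first presented in 1980. Propositional Dynamic Logic (PDL) describes the states in which a program can end, whereas PL can also describe what happens on the way. Its formulas are true or false of paths. The modality $\langle\alpha\rangle$ extends the current path by a run of the program $\alpha$, and **suf** moves the start of the path forward.

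Harel, Kozen and Parikh axiomatised PL and proved it decidable by a reduction to Rabin's theory of trees. This left open whether PL has an elementary decision procedure. Halpern [1983] showed that a deterministic version does. For the full logic he obtained a non-elementary bound, which grows both with the nesting of **suf** and with its alternation with diamonds. Sherman, Pnueli and Harel [1984] translated PL with binary atomic programs into PDL, and observed that their translation appears to be non-elementary.

Later work changed the logic. Vardi and Wolper [1984] obtained an elementary process logic by limiting how programs and path formulas interact. Harel and Singerman [1999] designed another elementary one. The logic of Harel and Peleg [1985] is non-elementary, but it has a chop operator that PL lacks. Armoni et al. [2003] proved a non-elementary lower bound for LTL with an abort operator, which cuts a path short at an interior position. PL has no such operator either. We know of no earlier non-elementary lower bound for PL itself.

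Our lower bound starts from an idea that McCabe-Dansted, French, Reynolds and Pinchinat [2013] used to show that the robustness logic RoCTL\* is non-elementarily more succinct than CTL\*. They compare two nested objects that are stored in different ways. One is written along the path and is searched by an until operator. The other is stored in the branching future and is searched by an operator that changes the path. They also arrange the objects so that inclusion in one direction implies equality.

In PL, a diamond can take the place of their path-changing operator. Our new ingredient is to reverse the direction of the inclusion at every other level. The untils and the diamonds then fall into adjacent pairs, so one alternation handles two levels. We apply this comparison to the nested counters of Stockmeyer [1974], and show that PL can force those counters to exist even in branching models.

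The paper makes three contributions. The first is a decision procedure whose height depends only on the alternation depth, however deeply **suf** is nested. The second is a matching lower bound at every depth $d\geq 1$, from which TOWER-completeness follows. The third is a proof that every translation of PL into PDL is non-elementary.

Section 2 defines PL and Section 3 gives examples. Section 4 collects the known results that we need. Section 5 replaces path models by graphs, and Section 6 translates PL into automata. Section 7 proves the lower bounds.

## 2. Process Logic

We begin with paths and models. A **path** is a non-empty finite or infinite sequence of states. Its length is its number of transitions, and we identify a state with the corresponding path of length zero. If $p$ is finite and ends where $q$ begins, their **fusion** $pq$ joins them at the shared state. Otherwise $pq$ is undefined.

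**Definition 2.1.** A **model** consists of a set of states, a set of true propositions at each state, and a set $[\![a]\!]$ of paths for each atomic program $a$. It is **binary** if all these paths have length one.

Programs and formulas have the syntax
$$\alpha::=a\mid\alpha;\alpha\mid\alpha\cup\alpha\mid\alpha^*,\qquad
X::=\top\mid P\mid\neg X\mid X\vee X\mid\langle\alpha\rangle X\mid \mathbf fX\mid X\ \mathbf{suf}\ X .$$
We interpret $;$ by fusion and $\cup$ by union. The set $[\![\alpha^*]\!]$ is $\bigcup_{i\ge0}[\![\alpha^i]\!]$, where $[\![\alpha^0]\!]$ contains the paths of length zero. Write $p_{\ge i}$ for the suffix of $p$ starting at position $i$. The Boolean cases are as usual, and:

- $p\models P$ iff $P$ is true at $p_0$;
- $p\models\mathbf fX$ iff $p_0\models X$;
- $p\models\langle\alpha\rangle X$ iff $pq\models X$ for some $q\in[\![\alpha]\!]$ such that $pq$ is defined;
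- $p\models X\ \mathbf{suf}\ Y$ iff there is a position $i\ge1$ with $p_{\ge i}\models Y$ and $p_{\ge j}\models X$ for all $0<j<i$.

A formula is **satisfiable** if it is true of some path in some model. We use $[\alpha]X=\neg\langle\alpha\rangle\neg X$, write $\oplus$ for exclusive or, and abbreviate
$$\mathsf{end}=\neg(\top\ \mathbf{suf}\ \top),\qquad \mathsf{one}=\bot\ \mathbf{suf}\ \mathsf{end},$$
$$\mathsf{some}\,X=X\vee(\top\ \mathbf{suf}\ X),\qquad \mathsf{last}\,X=\mathsf{some}(\mathsf{end}\wedge X).$$
Thus $\mathsf{end}$ and $\mathsf{one}$ say that the path has length zero and one respectively.

An alternative convention lets an infinite path absorb whatever follows it. Such a path then passes from $[\![\alpha]\!]$ into $[\![\alpha;\beta]\!]$, and it satisfies $\langle\alpha\rangle X$ iff it satisfies $X$. Our results hold under this convention too. The lower bounds are unaffected, and we point out the two changes needed for the upper bound.

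We now define the parameter that governs the complexity. The **outermost diamonds** of a formula are its subformula occurrences $\langle\alpha\rangle Y$ that lie inside no other diamond and no $\mathbf f$.

**Definition 2.2.** Let $\mathrm{alt}(\top)=\mathrm{alt}(P)=\mathrm{alt}(\mathbf fX)=0$, and let
$$\mathrm{alt}(\neg X)=\mathrm{alt}(\langle\alpha\rangle X)=\mathrm{alt}(X),\qquad \mathrm{alt}(X\vee Y)=\max(\mathrm{alt}(X),\mathrm{alt}(Y)),$$
$$\mathrm{alt}(X\ \mathbf{suf}\ Y)=1+\max\{\mathrm{alt}(Z): Z\text{ is an outermost diamond of }X\ \mathbf{suf}\ Y\},$$
where $\max\emptyset=0$. The **alternation depth** of a formula is the largest value of alt on any of its subformulas, including those under $\mathbf f$. We write $\mathrm{PL}_d$ for the formulas of alternation depth at most $d$.

## 3. Examples

Three examples illustrate the depth measure. The last one shows where the two exponentials come from.

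**Example 3.1.** Over binary models, the PDL formula $\langle\alpha\rangle X$ is written $\langle\alpha\rangle\,\mathsf{last}\,\mathbf fX$ in PL. The count restarts inside $\mathbf f$, so all of test-free PDL lies in $\mathrm{PL}_1$.

**Example 3.2.** The formula
$$[\alpha]\,\neg\,\mathsf{some}(\mathit{req}\wedge\neg\langle\beta\rangle\,\mathsf{some}\,\mathit{ack})$$
says that after any run of $\alpha$, each request made during the run either has been acknowledged or can be acknowledged by continuing with $\beta$, provided $\beta$ can run at all. It has depth 2.

**Example 3.3.** The formula $E=\bigwedge_{i<n}(P_i\leftrightarrow\langle c_i\rangle\top)$ compares an $n$-bit value at the first state of a path with an $n$-bit value at the last. Hence $\langle a\rangle E$ says that the first value belongs to the set $S$ of values offered by the $a$-successors of the last state.

Suppose that a proposition $\#$ cuts the path into segments. The depth 1 formula
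$$\mathsf{some}\big(\#\wedge((\langle a\rangle E)\ \mathbf{suf}\ \#)\big)$$
says that some segment uses only values in $S$. The path now acts as a monotone disjunctive normal form in $2^n$ variables, which is evaluated on $S$. There are triply exponentially many such functions.

## 4. Technical Preliminaries

This section fixes the machines and automata used later and states the results that we take from the literature.

### 4.1 Complexity classes

Let $\mathrm{tow}(0,n)=n$ and $\mathrm{tow}(k+1,n)=2^{\mathrm{tow}(k,n)}$. A function is $k$-exponential if it is bounded by $\mathrm{tow}(k,p(n))$ for a polynomial $p$, and $k$-EXPTIME is deterministic $k$-exponential time. TOWER consists of the problems decidable in time $\mathrm{tow}(e(n),1)$ for an elementary function $e$. Completeness for TOWER is under elementary reductions [Schmitz 2016].

Every problem in $(h+1)$-EXPTIME is decided by an alternating machine in $h$-exponential space [Chandra et al. 1981]. We use the following standard normal form.

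- On input $w$, configurations are words of length $\mathrm{tow}(h,n)$ over an alphabet $\Gamma$, with $n$ polynomial in $|w|$. The control state is written in the scanned cell.
- The first and last letters are a marker $\#$, which is never visited.
- There are two moves, $b\in\{0,1\}$. Move $b$ replaces each inner letter by a function $\tau_b\colon\Gamma^3\to\Gamma$ of that letter and its two neighbours.
- Every computation reaches a halting configuration, which both moves leave unchanged.

The machine accepts $w$ iff there is a **winning set**. This is a set of non-rejecting configurations that contains the initial configuration, a successor of each member, and both successors of each universal member.

### 4.2 Automata

A **graph** has labelled edges and a set of propositions at each node. We call that set the node's **letter**.

**Definition 4.1.** An **automata formula** is a Boolean combination of propositions and formulas $\mathsf E\mathcal A$. Here $\mathcal A$ is a finite nondeterministic automaton with initial states, Büchi states, and a previously constructed **exit formula** for each state.

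A run of $\mathcal A$ follows a walk in the graph. A transition $(q,\sigma,e,q')$ leaves a node with letter $\sigma$ along an edge labelled $e$. An infinite run accepts if it visits Büchi states infinitely often. A finite run accepts if the exit formula of its last state holds at its last node. The formula $\mathsf E\mathcal A$ holds at a node if some walk from that node has an accepting run.

The size of a formula includes its automata, and counts shared subformulas once.

**Theorem 4.2.** Satisfiability of automata formulas is in EXPTIME.

*Proof.* Form an alternating automaton with a positive and a negated state for each subformula and each automaton state. Every infinite play eventually stays within one automaton $\mathcal A$ and one polarity. It is judged by the Büchi condition of $\mathcal A$, or by its complement. This gives an alternating parity automaton on graphs of polynomial size. Non-emptiness of such automata is in EXPTIME [Emerson and Jutla 1999; Wilke 2001]. ∎

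We need two further results.

**Theorem 4.3** [Vardi and Wolper 1994]. For LTL formulas with $m$ subformulas in all, one can construct a Büchi automaton with $2^{O(m)}$ states with the following property. For any Boolean combination of the formulas, a suitable choice of initial states makes the automaton accept exactly its models. These initial states are found by evaluating the combination on each state.

**Theorem 4.4** [Fischer and Ladner 1979]. A satisfiable PDL formula of length $m$ has a model with at most $2^m$ states.

## 5. Reduction to Graphs

An atomic program may denote an arbitrary set of paths. We show that these sets can be presented by graphs.

We use a fresh proposition $Z_a$ and edge labels $(a,i,j)$ with $i,j\in\{0,1\}$. The flag $i$ marks the first edge of an $a$-path and $j$ marks its last edge.

**Definition 5.1.** The model $M(G)$ has the nodes of the graph $G$ as states. The set $[\![a]\!]$ consists of the zero-length paths at nodes satisfying $Z_a$, together with the node sequences of walks labelled
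$$(a,1,1),\qquad (a,1,0)(a,0,0)^*(a,0,1),\qquad\text{or}\qquad (a,1,0)(a,0,0)^\omega .$$

**Lemma 5.2.** Every satisfiable formula is satisfiable in a model $M(G)$.

*Proof.* Take a model $M$. The nodes of $G$ are the states of $M$ and the triples $(a,q,i)$, where $q\in[\![a]\!]$ and $i$ is a position of $q$ that is neither first nor last. Let $\pi$ fix the states and send $(a,q,i)$ to $q_i$. A node $u$ receives the propositions of $\pi(u)$. It also receives $Z_a$ if the zero-length path $\pi(u)$ is in $[\![a]\!]$.

For each $q\in[\![a]\!]$ of positive length and each node $u$ with $\pi(u)=q_0$, add the walk $u,(a,q,1),(a,q,2),\dots$. If $q$ is finite, this walk ends at the last state of $q$. Label the walk as in Definition 5.1.

The only edge leaving $(a,q,i)$ that is not marked as a first edge continues along $q$. Hence $\pi$ maps the $a$-paths from $u$ onto the $a$-paths from $\pi(u)$. By induction the same holds for every program. A further induction on $X$ gives $p\models X$ in $M(G)$ iff $\pi(p)\models X$ in $M$. Since $\pi$ fixes the states of $M$, the lemma follows. ∎

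Programs can now be replaced by automata.

**Lemma 5.3.** For each program $\alpha$ one can construct, in exponential time, an automaton $\mathcal A_\alpha$ with propositional exit formulas such that, in every graph $G$, the node sequences of its accepted walks are exactly the paths in $[\![\alpha]\!]$.

*Proof.* For finite paths, use the usual construction for regular expressions. Each atomic $a$ is replaced by its finite patterns and an $\varepsilon$-move guarded by $Z_a$.

For infinite paths, consider each occurrence of an atomic $a$ that is not within the left operand of a composition. Give it an extra state, entered by $(a,1,0)$, whose only transition is a loop on $(a,0,0)$. These are the Büchi states. Under the absorbing convention, every occurrence gets such a state.

Finally, remove the $\varepsilon$-moves separately for each letter. ∎

## 6. Translation into Automata

We first translate formulas without $\mathbf f$. The method is to remove states from the front of a path while updating the formula, in the manner of the derivatives of Brzozowski [1964]. We write $\ell(s)$ for the letter of $s$, and $s\cdot v$ for the path $v$ with the state $s$ placed in front of it.

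### 6.1 Derivatives

**Definition 6.1.** For each $\mathbf f$-free formula $X$ we define a finite set $D(X)$ containing $X$:
$$D(\top)=\{\top\},\qquad D(P)=\{P,\top,\bot\},\qquad D(\neg X)=\{\neg U:U\in D(X)\},$$
$$D(X\vee Y)=\{U\vee V:U\in D(X),\,V\in D(Y)\},\qquad D(\langle\alpha\rangle X)=\{\langle\alpha\rangle U:U\in D(X)\}.$$
The **basis** of $X\ \mathbf{suf}\ Y$ consists of:

1. its propositions and **suf**-subformulas that occur outside all diamonds, including the formula itself;
2. the members of $D(Z)$, for each of its outermost diamonds $Z$.

The set $D(X\ \mathbf{suf}\ Y)$ contains one formula for each Boolean function of the basis. We store these formulas as truth tables.

The next lemma shows that $D(X)$ is the state set of a deterministic automaton.

**Lemma 6.2.** For each $U\in D(X)$ and letter $\sigma$ we can compute $U/\sigma\in D(X)$ such that, for all states $s$ and all finite or infinite paths $v$,
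$$s\cdot v\models U\iff v\models U/\ell(s).$$

*Proof.* We use induction on $X$. Let $P/\sigma$ be the truth value of $P$ in $\sigma$. Constants are unchanged, and $/\sigma$ commutes with the Boolean operators.

Put $(\langle\alpha\rangle U)/\sigma=\langle\alpha\rangle(U/\sigma)$. This is correct because $(s\cdot v)q=s\cdot(vq)$, and either side is defined iff the other is.

In the **suf** case we substitute for the members of the basis. A proposition becomes its truth value. A member $W$ of some $D(Z)$ becomes $W/\sigma$, which is again in the basis. A subformula $V\ \mathbf{suf}\ W$ becomes
$$W\vee\big(V\wedge(V\ \mathbf{suf}\ W)\big),$$
which is correct by the semantics of **suf**. Both $V$ and $W$ are Boolean combinations of members of the basis, so the result is a Boolean function of the basis. ∎

We write $U/\sigma_0\cdots\sigma_{k-1}$ for the result of taking these derivatives in turn. We now count derivatives.

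**Lemma 6.3.** Fix $m$, and put $g_0=3$ and $g_{j+1}=2^{2^{\,m+m\,g_j^{\,m}}}$. If $|X|\le m$, then $|D(X)|\le g_{\mathrm{alt}(X)}^{\,|X|}$.

*Proof.* Atoms have at most three derivatives. Negations and diamonds leave the number unchanged, and disjunctions multiply the numbers. Suppose that $X$ is a **suf**-formula with $\mathrm{alt}(X)=j+1$. Its outermost diamonds have alt at most $j$, so by induction its basis has at most $m+m\,g_j^{\,m}$ members. Hence $|D(X)|\le g_{j+1}$. ∎

Note that $g_d^{\,m}$ is $(2d+1)$-exponential in $m$. Nesting **suf** directly inside **suf** only adds to the first part of the basis, which is why it costs no further exponential.

### 6.2 The decision procedure

**Lemma 6.4.** Let $X\in\mathrm{PL}_d$ be $\mathbf f$-free. In $(2d+1)$-exponential time we can construct automata formulas $T(U)$, for all $U\in D(X)$, such that $T(U)$ holds at a node $s$ of $G$ iff $s\models U$ in $M(G)$.

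*Proof.* We use induction on $X$. Propositions and Boolean operators translate to themselves.

A path of length zero satisfies no **suf**-formula. So in the **suf** case we take the truth table of $U$, replace each **suf**-formula in the basis by $\bot$, and replace each member $W$ of a set $D(Z)$ by $T(W)$.

It remains to translate $\langle\alpha\rangle U$ with $U\in D(Y)$. A state $s$ satisfies this formula iff some $q\in[\![\alpha]\!]$ starting at $s$ satisfies $U$. We take the disjunction of two formulas, one for finite $q$ and one for infinite $q$.

*Finite paths.* By Lemma 6.2, a path $s_0\cdots s_k$ satisfies $U$ iff $T(U/\ell(s_0)\cdots\ell(s_{k-1}))$ holds at $s_k$. Take the product of $\mathcal A_\alpha$ with the deterministic automaton $D(Y)$, started at $U$. It has no Büchi states. The exit formula of a state $(r,V)$ is that of $r$ conjoined with $T(V)$.

*Infinite paths.* Here every diamond is false. (Under the absorbing convention, diamonds are simply erased.) Thus $U$ becomes a Boolean combination of propositions and at most $|Y|$ LTL formulas, namely the **suf**-subformulas of $Y$ with their diamonds removed in this way. Intersect the Büchi automaton of Theorem 4.3 with $\mathcal A_\alpha$, and set all exit formulas to $\bot$.

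With $m=|X|$, the construction takes time polynomial in $g_d^{\,m}$ and $2^m$. ∎

Fresh propositions now dispose of $\mathbf f$.

**Theorem 6.5.** Satisfiability is in $(2d+2)$-EXPTIME for $\mathrm{PL}_d$, and in TOWER for PL.

*Proof.* Let $c$ be a fresh atomic program. A formula $X$ is satisfiable iff $\mathbf f\langle c\rangle X$ is, since we may let $[\![c]\!]$ consist of a path satisfying $X$.

For each subformula $\mathbf fY$ of $\mathbf f\langle c\rangle X$, introduce a proposition $P_Y$. Let $\hat Y$ be $Y$ with its maximal $\mathbf f$-subformulas replaced by their propositions. Then $\hat Y$ is $\mathbf f$-free and belongs to $\mathrm{PL}_d$. Form the automata formula which says that $P_{\langle c\rangle X}$ holds, and that every reachable node satisfies all the equivalences $P_Y\leftrightarrow T(\hat Y)$.

By induction on subformulas, these equivalences hold precisely when each $P_Y$ agrees with $\mathbf fY$ on the reachable nodes. By Lemma 5.2, the automata formula is therefore satisfiable iff $X$ is. Theorem 4.2 adds one exponential to the bound of Lemma 6.4.

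The procedure is uniform in $d$, and $d\le|X|$. On all of PL its running time is thus a tower of height $O(|X|)$. ∎

## 7. Optimality of the Translation

We now show that the two exponentials per alternation are unavoidable. We write large numbers as nested blocks and give a formula $\mathrm{Eq}_k$ that compares two of them with only $\lfloor k/2\rfloor$ alternations. We then use $\mathrm{Eq}_k$ to force the blocks to be well formed. Finally, we use the numbers as addresses of tape cells.

### 7.1 Blocks

Fix $n\ge1$ and $h\ge2$, and let $N_k=\mathrm{tow}(k,n)$. We use the labels $R_1,\dots,R_{h+1}$ for ranks, $B$ for a bit, and $I_0,\dots,I_{n-1}$ for the digits of a small number.

Each label $L$ has its own atomic program $c_L$, and a state **carries** $L$ if some $c_L$-path starts there. In formulas we write
$$L\ \text{ for }\ \mathbf f\langle c_L\rangle\top,\qquad L'\ \text{ for }\ \langle c_L\rangle\top .$$
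On a finite path, $L$ tests the first state and $L'$ tests the last. Both have depth zero.

We also use atomic programs $a_1,\dots,a_{h+1}$, whose union is $A$. Expressions such as $a_{<k}$ and $R_{\ge k}$ denote the evident unions and disjunctions. The factor $a_{<1}^*$ is omitted wherever it would occur. Let
$$\Box X=[A^*]\,\mathsf{last}\,\mathbf fX,\qquad \mathrm{ch}_k=a_{<k}^*\,;a_{k-1}\quad(k\ge2).$$
The formula $\Box X$ has depth at most $d$ whenever $X$ does and $d\ge1$. Our first axiom is
$$R_{h+1}\wedge\Box\Big(\text{exactly one }R_j\ \wedge\ \langle A\rangle\top\ \wedge\ \bigwedge_j[a_j](\mathsf{one}\wedge R_j')\Big).\tag{Y1}$$

Suppose that a state $s_0$ satisfies (Y1). From now on we consider only states reachable from $s_0$ by $A^*$. Each has a unique **rank** and an outgoing $A$-path. Each outgoing $a_j$-path is a single edge to a state of rank $j$. In this section a **walk** is a path along these edges. Every finite walk extends to an infinite one.

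**Definition 7.1.** A **1-block** is a single state of rank 1, which is its own head. Its **address** is the number with binary digits $I_{n-1}\cdots I_0$.

A **$(k+1)$-block** is a walk that consists of a state of rank $k+1$, its **head**, followed by $N_k$ many $k$-blocks with addresses $0,1,\dots,N_k-1$, in that order. These are its **children**. Its address is the number below $N_{k+1}$ whose binary digits, most significant first, are the $B$-labels of the heads of its children.

We refer to the digit held by the child with address $i$ as digit $i$. All states of a $k$-block other than its head have rank below $k$. So an infinite walk begins with at most one $k$-block that is followed by a state of rank at least $k$.

A model may branch inside a block. The next definition says that such branching is harmless.

**Definition 7.2.** The model is **$k$-regular** if every state $s$ of rank $j\le k$ has a number $\mathrm{adr}(s)$ with this property: every infinite walk from $s$ begins with a $j$-block of address $\mathrm{adr}(s)$, followed by a state of rank at least $j$.

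### 7.2 Comparing blocks

Consider a walk from the head of one block to the head of a later one. The first block lies on the walk, so **suf** can visit its children. The second lies beyond the end of the walk, so $\mathrm{ch}_k$ can visit its children.

**Definition 7.3.** Let $\mathrm{Eq}_1=\bigwedge_{i<n}(I_i\leftrightarrow I_i')$ and $\mathrm{Same}_k=(B\leftrightarrow B')\wedge\mathrm{Eq}_k$. For $k\ge2$ let
$$\mathrm{Eq}_k=\begin{cases}
\big(R_{<k}\wedge(R_{k-1}\to\langle\mathrm{ch}_k\rangle\,\mathrm{Same}_{k-1})\big)\ \mathbf{suf}\ R_{\ge k}&\text{if $k$ is even,}\\[3pt]
[\mathrm{ch}_k]\big(R_{<k}\ \mathbf{suf}\ (R_{k-1}\wedge\mathrm{Same}_{k-1})\big)&\text{if $k$ is odd.}
\end{cases}$$

The even clause is modelled on the formula $f(k,l)$ of McCabe-Dansted et al. [2013]. It asks that each child of the first block be matched in the second. The odd clause asks for the opposite inclusion, and this saves an alternation.

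**Lemma 7.4.** The formula $\mathrm{Eq}_k$ has alternation depth $\lfloor k/2\rfloor$.

*Proof.* $\mathrm{Eq}_1$ has no **suf**. For even $k$, the only outermost diamond is $\langle\mathrm{ch}_k\rangle\mathrm{Same}_{k-1}$, so alt rises by one. For odd $k\ge3$, the formula $\mathrm{Eq}_{k-1}$ is itself a **suf**-formula. The outermost diamonds of the new **suf** are those of $\mathrm{Eq}_{k-1}$ together with $B'$. Hence alt does not rise. ∎

**Lemma 7.5.** Let the model be $k$-regular, and let $p$ be a walk of positive length from $x$ to $z$, both of rank $k$. Then $p\models\mathrm{Eq}_k$ iff $\mathrm{adr}(x)=\mathrm{adr}(z)$.

*Proof.* The case $k=1$ is immediate. Let $k\ge2$.

Since $z$ has rank $k$, the walk $p$ begins with a whole $k$-block of address $\mathrm{adr}(x)$, followed by a state of rank at least $k$. Let $x_i$ be the head of its child with address $i$. Then $\mathrm{adr}(x_i)=i$, and $x_i$ carries digit $i$ of $\mathrm{adr}(x)$. In both clauses, the positions of rank $k-1$ that **suf** can inspect are exactly those of the $x_i$.

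Now consider a $\mathrm{ch}_k$-path from $z$ to a state $y$, and extend it to an infinite walk. This walk begins with a $k$-block of address $\mathrm{adr}(z)$, and $y$ is the head of one of its children. So $y$ carries digit $\mathrm{adr}(y)$ of $\mathrm{adr}(z)$. Conversely, any infinite walk from $z$ supplies such a $y$ for every address below $N_{k-1}$.

The walk from $x_i$ through $z$ to $y$ has positive length. By induction, it satisfies $\mathrm{Same}_{k-1}$ iff $\mathrm{adr}(y)=i$ and the numbers $\mathrm{adr}(x)$ and $\mathrm{adr}(z)$ agree at digit $i$. The even clause asks for such a $y$ for every $i$. The odd clause asks for such an $i$ for every $y$. Each therefore says that all the digits agree. ∎

### 7.3 Enforcing the blocks

We next make the addresses count upwards. Put
$$\mathrm{Zero}_1=\bigwedge_i\neg I_i',\qquad \mathrm{Ones}_1=\bigwedge_iI_i,$$
and, for $k\ge2$,
$$\mathrm{Zero}_k=[\mathrm{ch}_k]\neg B',\qquad \mathrm{Ones}_k=\big(R_{<k}\wedge(R_{k-1}\to B)\big)\ \mathbf{suf}\ R_{\ge k}.$$
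Consider a walk that runs past the end of a $k$-block, where $k\geq2$. From the head of the block, $\mathrm{Ones}_k$ says that all its digits are 1. From the head of a child, it says that all the less significant digits are 1.

**Definition 7.6.** The formula $\mathrm{Count}_{h,n}$ is the conjunction of (Y1) and the following, where $1\le k\le h$ in (Y2) and (Y3), and $2\le k\le h$ in (Y5):
$$\Box\big(R_{k+1}\to[A](R_k'\wedge\mathrm{Zero}_k)\big)\tag{Y2}$$
$$\Box\big(R_k\to[a_{<k}^*;a_{\ge k}](R_k'\leftrightarrow\neg\mathrm{Ones}_k)\big)\tag{Y3}$$
$$\Box\Big(R_1\to[a_1]\bigwedge_{i<n}\big(I_i'\leftrightarrow(I_i\oplus\textstyle\bigwedge_{j<i}I_j)\big)\Big)\tag{Y4}$$
$$\Box\Big(R_{k-1}\to[a_{<k}^*;a_k;\mathrm{ch}_k]\big(\mathrm{Eq}_{k-1}\to(B'\leftrightarrow(B\oplus\mathrm{Ones}_k))\big)\Big)\tag{Y5}$$

This formula has length polynomial in $h$ and $n$. Its alternation depth is $\max(1,\lfloor(h-1)/2\rfloor)$.

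**Lemma 7.7.** If $s_0\models\mathrm{Count}_{h,n}$, then the model is $h$-regular, and every infinite walk from $s_0$ is a sequence of $(h+1)$-blocks.

*Proof.* We prove, by induction on $k\le h$, that the model is $k$-regular and satisfies the following.

> $(*)_k$ Every infinite walk from a state of rank $k+1$ begins with a $(k+1)$-block, followed by a state of rank at least $k+1$.

Note that $(*)_0$ holds trivially. Assume $(*)_{k-1}$ and, if $k\ge2$, assume $(k-1)$-regularity. We first establish three facts.

1. Every successor of a state of rank $k+1$ has rank $k$, and every $k$-block starting there has address 0. This is (Y2).
2. If a $k$-block with address $v$ is followed by a state $z$ of rank at least $k$, then $z$ has rank $k$ iff $v<N_k-1$. This is (Y3).
3. If that state $z$ has rank $k$, then every $k$-block starting at $z$ has address $v+1$.

For $k=1$, the third fact is (Y4). For $k\ge2$, fix a $k$-block starting at $z$. Consider the walk from the head of child $i$ of the first block to the head of child $i$ of the second. It is a path of $a_{<k}^*;a_k;\mathrm{ch}_k$, and it satisfies $\mathrm{Eq}_{k-1}$ by Lemma 7.5. So (Y5) says that digit $i$ changes iff all the less significant digits of $v$ are 1. This is binary increment.

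Now take an infinite walk from a state of rank $k+1$. By $(*)_{k-1}$ and the three facts, it continues with $k$-blocks of addresses $0,1,\dots,N_k-1$, and then reaches a state of rank above $k$. This proves $(*)_k$.

For $k$-regularity, let $s$ have rank $k$. By $(*)_{k-1}$, every infinite walk from $s$ begins with a $k$-block followed by a state of rank at least $k$. We must show that the address does not depend on the walk. Choose a walk from $s_0$ to $s$. Let $t$ be the last state before its end that has rank at least $k$. Such a state exists because $s_0$ has rank $h+1$.

If $t$ has rank above $k$, then by (Y2) the next state has rank at least $k$. So that state is $s$, and $t$ has rank $k+1$. Fact 1 then fixes the address.

If $t$ has rank $k$, then by $(*)_{k-1}$ the states from $t$ to just before $s$ form a $k$-block. Fact 3 then fixes the address.

This completes the induction. The last claim follows by applying $(*)_h$ repeatedly. ∎

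For the converse we describe the intended models. A **standard model** is built from disjoint $(h+1)$-blocks, each a simple chain. The last state of each block has edges to one or more heads of $(h+1)$-blocks. The program $a_j$ consists of the edges into states of rank $j$, and $c_L$ consists of loops at the states labelled $L$. Standard models are binary.

**Lemma 7.8.** In a standard model, the head of every $(h+1)$-block satisfies $\mathrm{Count}_{h,n}$.

*Proof.* Axioms (Y1)–(Y4) can be read off Definition 7.1. The model is $h$-regular by construction, so Lemma 7.5 applies. Thus (Y5) constrains only children with equal addresses in consecutive children of one $(k+1)$-block. It then states the rule for binary increment, which holds. ∎

### 7.4 Succinctness

The counters already give a lower bound on translations. Call a PDL formula **equivalent** to $\mathbf fX$ if the two hold at the same states of every binary model.

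**Theorem 7.9.** For $d,n\ge1$, the formula $\mathbf f\,\mathrm{Count}_{2d+2,n}$ belongs to $\mathrm{PL}_d$, and every equivalent PDL formula has length at least $\mathrm{tow}(2d+1,n)$. Hence no truth-preserving translation of PL into PDL is elementary.

*Proof.* Let $h=2d+2$, so that $\lfloor(h-1)/2\rfloor=d$. An equivalent PDL formula of length $m$ is satisfiable by Lemma 7.8. By Theorem 4.4 it has a model with at most $2^m$ states.

By Lemma 7.7, this model has a state of rank $h$ for each of the $N_h$ addresses. These states are distinct because adr is a function of the state. Hence $2^m\ge N_h$, and so $m\ge N_{h-1}$. The length of $\mathrm{Count}_{h,n}$ is only polynomial in $d$ and $n$, which gives the last claim. ∎

### 7.5 Hardness

Take an alternating machine as in Section 4.1, with configurations of length $N_h$. Let the initial configuration on input $w$ be $\gamma_0\cdots\gamma_r$, followed by blanks $\sqcup$ and the final marker. Here $\gamma_0=\#$, and $\gamma_1\cdots\gamma_r$ holds the input and the initial state.

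An $(h+1)$-block will represent a configuration. The heads of its children, which we call **cells**, carry letters of $\Gamma$ as further labels. The $B$-label of its own head records the move that produced it.

Write $B_1=B$ and $B_0=\neg B$. Let Univ be the disjunction of the letters that contain a universal state. The formula
$$\mathsf{nx}\,X=R_{<h}\ \mathbf{suf}\ (R_h\wedge X)$$
says that $X$ holds from the next cell of the current configuration. Let $\mathrm{Blank}=((R_h\wedge\mathsf{nx}\top)\to\sqcup)\ \mathbf{suf}\ R_{h+1}$.

**Definition 7.10.** The formula $\mathrm{Run}_w$ is the conjunction of the following, where (M4) is included for all $b\in\{0,1\}$ and $\lambda,\mu,\nu\in\Gamma$:
$$\Box(R_h\to\text{exactly one letter of }\Gamma\text{, and it contains no rejecting state})\tag{M1}$$
$$\Box(R_{h+1}\to[a_h]\#')\ \wedge\ \Box\big((R_h\wedge\langle a_{<h}^*;a_{h+1}\rangle\top)\to\#\big)\tag{M2}$$
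$$[a_{\le h}^*;a_{h+1}]\ \mathsf{nx}\big(\gamma_0\wedge\mathsf{nx}(\gamma_1\wedge\cdots\wedge\mathsf{nx}(\gamma_r\wedge\mathrm{Blank})\cdots)\big)\tag{M3}$$
$$\begin{aligned}\Box\Big(R_h\to[a_{\le h}^*;a_{h+1};\mathrm{ch}_{h+1}]\Big(&\big(\mathrm{Eq}_h\wedge\lambda\wedge\mathsf{nx}(\mu\wedge\mathsf{nx}\,\nu)\wedge\mathsf{some}(R_{h+1}\wedge B_b)\big)\\&\to[a_{<h}^*;a_h]\,\tau_b(\lambda,\mu,\nu)'\Big)\Big)\end{aligned}\tag{M4}$$
$$\begin{aligned}\Box\Big(R_{h+1}\to[a_{\le h}^*]\Big(&\big(\mathsf{some}(R_h\wedge\mathrm{Univ})\wedge\langle a_{h+1}\rangle\top\big)\\&\to\big(\langle a_{h+1}\rangle B'\wedge\langle a_{h+1}\rangle\neg B'\big)\Big)\Big)\end{aligned}\tag{M5}$$

For a fixed machine, $\mathbf f(\mathrm{Count}_{h,n}\wedge\mathrm{Run}_w)$ can be computed in time polynomial in $h$, $n$ and $|w|$. Every **suf** that has $\mathrm{Eq}_h$ in its scope is separated from it by an $\mathbf f$. The formula therefore has alternation depth $\lfloor h/2\rfloor$.

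**Lemma 7.11.** The formula $\mathbf f(\mathrm{Count}_{h,n}\wedge\mathrm{Run}_w)$ is satisfiable iff the machine accepts $w$. If it is satisfiable, it has a finite binary model.

*Proof.* $(\Longrightarrow)$ Let $s_0$ satisfy the two conjuncts. By Lemma 7.7, each infinite walk from $s_0$ is a sequence of $(h+1)$-blocks. By (M1) and (M2), each of these spells a word of length $N_h$ that has the correct end markers and no rejecting state. By (M3), the first word is the initial configuration.

Consider two consecutive blocks, where the head of the second carries the bit $b$. Let $i\le N_h-3$, and take the walk from cell $i$ of the first block to cell $i$ of the second. It satisfies $\mathrm{Eq}_h$ by Lemma 7.5. It passes cells $i+1$ and $i+2$ of the first block, and exactly one state of rank $h+1$. So by (M4), cell $i+1$ of the second block is given by $\tau_b$. Hence the second word is the $b$-successor of the first.

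Let $S$ be the set of configurations spelt on infinite walks from $s_0$. Every member has a successor in $S$. Suppose that a walk has just completed a block spelling a universal configuration. By (M5), it can continue to a head with either bit, and each continuation extends to an infinite walk. Both successors are therefore in $S$. Thus $S$ is a winning set.

$(\Longleftarrow)$ Let $S$ be a winning set. For each $C\in S$ and each bit $b$, take an $(h+1)$-block that spells $C$ and whose head carries $b$. Join the last state of the block for $(C,b)$ to the head of the block for $(C^*,b^*)$ whenever $C^*$ is the $b^*$-successor of $C$. This is a finite standard model. Let $s_0$ be the head of a block for the initial configuration.

Lemma 7.8 gives $\mathrm{Count}_{h,n}$. Axioms (M1)–(M3) and (M5) hold because $S$ is winning. By Lemma 7.5, the antecedent of (M4) holds only between cells with the same address in consecutive configurations. In that case its conclusion follows from the definition of $\tau_b$. ∎

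We can now combine the two halves of the paper.

**Theorem 7.12.** For every $d\ge1$, satisfiability for $\mathrm{PL}_d$ is $(2d+2)$-EXPTIME-complete. Satisfiability for PL is TOWER-complete. Both lower bounds also hold over finite binary models.

*Proof.* The upper bounds are Theorem 6.5.

For fixed $d$, take $h=2d+1$. Lemma 7.11 is then a polynomial-time reduction from any problem in $(h+1)$-EXPTIME to satisfiability for $\mathrm{PL}_d$.

For a problem in TOWER, take a deterministic machine that runs in time $\mathrm{tow}(e(|w|),1)$, with $e$ elementary. Choose $h=e(|w|)+2$ and $n=|w|+2$, so that its configurations fit into $N_h$ cells. Lemma 7.11 is then an elementary reduction. ∎

These classes are closed under complement, so the same bounds hold for validity.

For a deterministic machine, the model in Lemma 7.11 needs only the edges with $b^*=0$. Thus PL remains TOWER-hard when every atomic program is a partial function. The nondeterminism supplied by $\cup$ and $^*$ is enough.

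## 8. Conclusion

We have shown that PL has no elementary decision procedure, and that the growth in the translation of Sherman, Pnueli and Harel cannot be made elementary. The cause is the alternation of operators that move the two ends of a path. Each alternation costs exactly two exponentials, while further direct nesting of **suf**, of diamonds, or through $\mathbf f$ adds none.

We have not determined the complexity of model checking at a fixed alternation depth. Our comparison reads its second operand from the model, and it relies on that operand being fixed there. For satisfiability we can force a very large model with this property, but a finite model given as input need not have it. Whether model checking also costs two exponentials per alternation remains to be seen.
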